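# Tricritical lines and first-order transitions in integrable generalised spin ladders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $SU(4)$ and $SU(3|1)$ ladders of Foerster, Links and Tonel for real values of their three parameters. We obtain the gap of the rung-singlet phase for all parameter values. The one-triplet formula for the critical rung coupling is proved in one explicit region and shown to fail in another, where the transition is first order. On the plane $t_1t_2=1$ we locate a tricritical line exactly, with a restriction on the anisotropy in the $SU(4)$ case. In the even-occupation subspace, both ladders also have infinitely many first-order transitions at every positive temperature.

---

Integrable ladders in which the rung coupling $J$ acts as a chemical potential were found by Wang [1] and have since been compared with strong-coupling compounds [2]. Foerster, Links and Tonel [3] added three parameters $t_1,t_2,t_3$ to Wang's $SU(4)$ and $SU(3|1)$ models by means of multiparametric $R$-matrices [4]. They gave the Bethe ansatz equations and suggested that the phase diagram might become much richer. Later work treated one-parameter subfamilies [5–7] and reported an anisotropy-dependent transition of Pokrovsky–Talapov type. In [6], which includes the line $t_1t_2=t_3=1$ of the second ladder, the critical coupling is read off from the Bethe state with one triplet. This leaves open whether a state with many triplets becomes the ground state first.

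Here we address this question for the full three-parameter families. The one-triplet formula turns out to be correct on the line $t_3=1$ and in a region around it, but wrong in general. Our tools are Perron–Frobenius theory [8], imaginary gauge transformations of the kind used by Hatano and Nelson [9], and the two-triplet Bethe wave function. No assumption on the Bethe roots is made.

We start from the Hubbard-operator form of the two ladders. Let $|0\rangle$ be the rung singlet, let $|1\rangle,|2\rangle,|3\rangle$ be the triplets, and put $X^{\alpha\beta}=|\alpha\rangle\langle\beta|$. On a ring with an even number $L\ge4$ of rungs,

$$H=\sum_{j=1}^L\Big[\sum_{\alpha,\beta}w_{\alpha\beta}X_j^{\alpha\beta}X_{j+1}^{\beta\alpha}-(1+\epsilon)X_j^{00}X_{j+1}^{00}+\Big(\frac{1+\epsilon}{2}-2J\Big)X_j^{00}\Big],\tag{1}$$

where $\epsilon=-1$ for $SU(4)$ and $\epsilon=+1$ for $SU(3|1)$. The weights obey $w_{\alpha\alpha}=w_{\alpha\beta}w_{\beta\alpha}=w_{20}=1$ and

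$$w_{10}=w_{12}=t_1^2=e^a,\qquad w_{30}=w_{32}=t_2^2=e^b,\qquad w_{31}=t_3^2=e^c .$$

If all $|t_i|=1$, a diagonal unitary transformation removes the $t_i$ from every bond but one, and the bulk thermodynamics is Wang's. We therefore take the $t_i$ real and nonzero. Then $H$ is in general not Hermitian, and *energy* will mean the real part of an eigenvalue.

The numbers $N_\alpha$ of rungs in each state are conserved, and $N=N_1+N_2+N_3$ counts the triplets. Let $E_s$ be the energy of the product of singlets, and set

$$\mu=\begin{cases}2J-2,&SU(4),\\ 2J+1,&SU(3|1),\end{cases}\qquad \theta=\max(|a|,|b|),\qquad \omega=2\cosh\theta .$$

The lowest one-triplet state has energy $E_s+\mu-\omega$. Let $\mu_c(L)$ be the least $\mu$ for which the singlet product is a ground state, and put $\mu_c=\limsup_L\mu_c(L)$. The one-triplet formula is the assertion $\mu_c=\omega$, that is, $J_c=1+\cosh\theta$ for $SU(4)$ and $J_c=\cosh\theta-\frac12$ for $SU(3|1)$.

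We call the transition *continuous* if the density $N/L$ of all states below $E_s$ tends to zero when $L\to\infty$ and then $\mu\uparrow\mu_c$. We call it *first order* if this density stays bounded away from zero and the gap stays open as $\mu\downarrow\mu_c$. Our first result holds for all parameters.

**(A)** *For both ladders,*

$$\max\Big\{\omega,\ \frac2\pi\cosh c+\epsilon-1\Big\}\le\mu_c\le\min\Big\{\max(\omega,\cosh c+\epsilon),\ \omega+\frac2\pi\cosh c\Big\}.\tag{2}$$

*For $\mu>\mu_c$ the gap tends to $\mu-\omega$ as $L\to\infty$. If $\mu_c>\omega$, the transition is first order. If $\cosh c+\epsilon<\omega$, it is continuous.*

In particular, the one-triplet formula holds whenever $t_3=1$. On the other hand, $J_c=(t_3^2+t_3^{-2})/2\pi+O(1)$ as $t_3\to0$ or $\infty$ at fixed $t_1,t_2$, although the one-triplet energy does not depend on $t_3$.

To prove (A), write configurations as words $\eta$. Let $\eta^j$ be $\eta$ with letters $j$ and $j+1$ exchanged, and put $n_j=1-X_j^{00}$. Define

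$$(K\psi)(\eta)=\sum_{j:\,\eta_j\ne\eta_{j+1}}w_{\eta_j\eta_{j+1}}\psi(\eta^j)+\sum_j n_jn_{j+1}(\epsilon-\delta_{\eta_j\eta_{j+1}})\,\psi(\eta).\tag{3}$$

Then $H-E_s=\mu N-\tilde K$, where $\tilde K$ is $K$ with its off-diagonal signs reversed. In each sector $K+2L$ is nonnegative and irreducible. If $\Lambda$ denotes the Perron eigenvalue of $K$, every energy in the sector satisfies

$$E-E_s\ge\mu N-\Lambda.\tag{4}$$

Equality is attained if all nonzero $N_\alpha$ have the same parity. Indeed, an exchange of $\alpha$ and $\beta$ changes the parity of the number of inversions of $\eta$ by $1+N_\alpha+N_\beta$ on the bond $(L,1)$, and by $1$ on any other bond. The inversion sign therefore conjugates $\tilde K$ to $K$ in such sectors.

We use two standard estimates. For any $\psi>0$, $\Lambda$ lies between the minimum and the maximum of $K\psi/\psi$. Also, $\Lambda$ is at most the top eigenvalue of $S=(K+K^T)/2$. Hence, for any weights $s(\eta,\eta')=1/s(\eta',\eta)>0$,

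$$\Lambda\le\max_\eta\Big[S(\eta,\eta)+\sum_{\eta'\neq\eta}s(\eta,\eta')S(\eta,\eta')\Big],\tag{5}$$

by $2xy\le sx^2+y^2/s$. Any diagonal similarity may be applied to $K$ before $S$ is formed.

Take $s=1$ in (5). A singlet–triplet bond contributes at most $\omega/2$, and a $1$–$3$ bond contributes $\cosh c+\epsilon$. Any other triplet–triplet bond contributes at most $\omega/2+1\le\omega$. Thus

$$\Lambda\le N\max(\omega,\cosh c+\epsilon).\tag{6}$$

Alternatively, split off the $1$–$3$ exchange from $S$. The remainder is bounded by $\omega N$. The exchange is $\cosh c$ times a free-fermion hopping on each maximal run of $1$'s and $3$'s. For a run of length $m<L$, the top eigenvalue of the hopping is the sum of the positive numbers among $2\cos\frac{\pi k}{m+1}$, $1\le k\le m$. This is at most $1/\sin\frac{\pi}{2m+2}-1\le 2m/\pi$. For the whole ring it is at most $2/\sin\frac\pi L$. This gives the other upper bound in (2).

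For the lower bound, take $N_1=N_3=L/2$ and $\psi=\prod_{i<j}\sin\frac{\pi(x_j-x_i)}L$, where $x_1<x_2<\cdots$ are the positions of the $1$'s. This Fermi sea is a positive eigenvector of the off-diagonal part of $K$, with eigenvalue $2\cosh c/\sin\frac\pi L$. The diagonal part is at least $(\epsilon-1)L$. Together with the one-triplet state, this proves (2).

Next we show that dilute states cannot do appreciably better than single triplets. Suppose $N<L$, and conjugate $K$ by $\exp(\nu\sum d)$. The sum runs over all pairs consisting of a $1$ and a $3$, and $d\in[1,L-1]$ is the distance from the $1$ rightwards to the $3$. The effect is

$$(a,b,c)\to\big(a-\nu N_3,\ b+\nu N_1,\ c-\nu(L-N_1-N_3)\big).$$

Choosing $\nu$ to make the last entry zero and applying (6), we find

$$\Lambda\le 2N\cosh\Big(\theta+\frac{|c|N}{L-N}\Big).\tag{7}$$

So for every $\delta>0$ there is $\rho>0$ such that $\Lambda\le(\omega+\delta)N$ whenever $N\le\rho L$.

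Let $\mu>\mu_c$ and $\delta<\mu-\omega$. Sectors with $1\le N\le\rho L$ lie at least $\mu-\omega-\delta$ above $E_s$. The others lie at least $\rho L(\mu-\mu_c(L))\to\infty$ above it. Hence the gap tends to $\mu-\omega$.

If $\mu_c>\omega$, this gap stays open at $\mu_c$. Moreover, with $\delta=(\mu_c-\omega)/2$, every state below $E_s$ has $N>\rho L$ for all $\mu\in(\omega+\delta,\mu_c)$. Such states exist for infinitely many $L$ by the definition of $\mu_c$. The transition is therefore first order.

Now let $\cosh c+\epsilon<\omega$, and write $\omega N-S$ as the sum of the bond operators $\frac\omega2(n_j+n_{j+1})-S_{j,j+1}$. Each is positive semidefinite, and positive definite on two adjacent triplets. On an open block of $\ell$ rungs, a common null vector is invariant under singlet–triplet exchanges and vanishes when two triplets touch. It therefore contains at most one triplet. So the block sum is at least $\zeta_\ell(N_{\rm block}-1)$ for some $\zeta_\ell>0$. Adding disjoint blocks gives

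$$\Lambda\le\omega N-\zeta_\ell\,(N-\ell-L/\ell).\tag{8}$$

As $L\to\infty$, states below $E_s$ thus have density at most $1/\ell+(\omega-\mu)/\zeta_\ell$. Letting $\mu\uparrow\omega$ and then $\ell\to\infty$ completes the proof of (A).

We now turn to the plane $t_1t_2=1$, where the triplets $1$ and $3$ have the same band edge and drift in opposite directions. Put

$$u=t_1^2=t_2^{-2}=e^\theta>1,\qquad g=w_{13}=t_3^{-2},\qquad v=u-u^{-1}.$$

The case $u<1$ follows by reflecting the ladder, which inverts all $t_i$. On this plane the change of order can be located exactly.

**(B)** *Let*

$$g_*=\frac{2u^2}{u-1}\quad\text{for }SU(4),\qquad g_*=\frac{2u^2}{u+1}\quad\text{for }SU(3|1).\tag{9}$$

*(i) If $g>g_*$, then $\mu_c>\omega$ and the transition is first order.*

*(ii) If $1\le g\le g_*$, then $\mu_c=\omega$, and the transition is continuous for $g<g_*$. This holds for $u\ge2$ in the $SU(4)$ ladder and for all $u>1$ in the $SU(3|1)$ ladder.*

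Some restriction on $u$ is necessary for $SU(4)$: when $u\le1.2$, the lower bound in (2) already exceeds $\omega$ at $g=g_*$.

The value $g_*$ comes from two-triplet scattering. Define

$$q=2u-\epsilon,\qquad \kappa=\frac{\epsilon u-1}{2},\qquad f(r)=1+\kappa u^{-2r}.$$

Then $f(r)>0$ for $r\ge1$, and direct substitution gives

$$uf(r+1)+u^{-1}f(r-1)=\omega f(r),\qquad g_*f(1)=q,\qquad \epsilon+\frac1q=\frac{2f(0)}{uf(1)}.\tag{10}$$

On the infinite ladder, place a $1$ at $x$ and a $3$ at $x+r$, and put $\gamma=g/g_*$. By (10), the function

$$\Psi(r)=1\quad(r>0),\qquad \Psi(r)=f(-r)/\gamma\quad(r<0)$$

satisfies $K\Psi=2\omega\Psi$. Each head-on collision thus multiplies the weight of a path by $\gamma$.

To prove (i), we show that this gain survives at a small positive density. Consider the Markov process with rates $K(\eta,\eta')\Psi(\eta')/\Psi(\eta)$, the Doob transform of $K$. For any set $\mathcal P$ of two-triplet paths, their contribution to $(e^{TK}\Phi)(\eta_0)$ is

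$$e^{2\omega T}\,\mathbb E\big[\Phi(\eta_T)\Psi(\eta_0)/\Psi(\eta_T);\ \mathcal P\big].\tag{11}$$

The rates differ by $O(u^{-2|r|})$ from those of two independent walks with velocities $\pm v$. The separation $r$ is a birth-and-death chain whose rates are bounded above and below and which drifts downwards for large $|r|$. Its expected time at any one value is therefore uniformly bounded. Consequently the process can be coupled to the independent walks with a bounded expected number of discrepant jumps.

Start the $1$ within $O(\sqrt D)$ of $0$ and the $3$ within $O(\sqrt D)$ of $D/2$, and take $T=D/2v$. By the coupling, the following hold as $D\to\infty$, uniformly in the starting points.

- With probability tending to one, both triplets stay in the cell $(-D/5,\,7D/10)$ and $\Psi(\eta_0)/\Psi(\eta_T)=\gamma+o(1)$.
- Their displacements are $\pm D/2$ plus $\sqrt D$ times variables converging to independent copies of a centred Gaussian $\Gamma$.

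Let $\Theta(z)=\cos(z/R)$ for $|z|\le\pi R/2$, and $\Theta(z)=0$ otherwise. For $|z|\le\pi R/2$,

$$\mathbb E\,\Theta(z+\Gamma)\ge\Theta(z)\,\mathbb E\big[\cos(\Gamma/R);\ |\Gamma|\le\pi R\big],$$

and the left side is positive also at the endpoints. Fix $\gamma'\in(1,\gamma)$. For large $R$ we then have, on the closed square $|z|,|z'|\le\pi R/2$,

$$\gamma\,\mathbb E\,\Theta(z+\Gamma)\,\mathbb E\,\Theta(z'+\Gamma)>\gamma'\,\Theta(z)\Theta(z').\tag{12}$$

By compactness, (12) persists for the actual process confined to its cell once $D\ge D_0$.

For any large even $L$, choose an even $k$ with $D=L/k\in[D_0,2D_0]$, and take $N_1=N_3=k$, $N_2=0$. Let $\Phi_0$ be supported on configurations with a $1$ near each $jD$ and a $3$ near each $jD+D/2$. There let it equal the product of $\Theta(\text{offset}/\sqrt D)$ over all triplets. Define $\Phi_1$ in the same way with the pattern shifted by $D/2$.

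Keep only those paths in which each approaching pair stays in its own cell. The cells do not touch, so the weights factorise, and (11) and (12) give

$$e^{TK}(\Phi_0+\Phi_1)\ge(\gamma'e^{2\omega T})^k(\Phi_0+\Phi_1).$$

Hence $\Lambda/N\ge\omega+v\ln\gamma'/(2D_0)$. All $N_\alpha$ are even, so (4) is attained and $\mu_c>\omega$. By (A), this proves (i).

For (ii) it suffices to show that, uniformly over sectors,

$$\Lambda\le(\omega+o(1))N\qquad\text{at }g=g_*.\tag{13}$$

Indeed, the spectral radius of a nonnegative matrix with log-convex entries is log-convex [10], so $\Lambda$ is convex in $c$. Interpolating between (13) and the bounds (6) and (8) at $c=0$ gives both assertions.

We may also assume $N_2=0$. To see this, replace every $2$ by $0$ and use the Perron vector of the resulting sector as a test function. Since $w_{12}=w_{10}$ and $w_{32}=w_{30}$, each bond containing a $2$ adds at most $1$ to $K\psi/\psi$. The total addition is at most $2N_2\le\omega N_2$.

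Consider first the $SU(4)$ ladder, where $f$ is increasing and smaller than $1$. By (7) we may assume $N\ge3$. Take

$$\psi=\prod F_{\alpha\beta}(r),\qquad F_{13}=1,\qquad F_{31}=F_{11}=F_{33}=f.$$

The product runs over the gaps between cyclically consecutive triplets $\alpha,\beta$ at distance $r$. For each gap put $R^\pm=F(r\pm1)/F(r)$, with $R^-=0$ if $r=1$. Put also $x_1=u$ and $x_3=1/u$.

A rightward hop of $\alpha$ contributes to $K\psi/\psi$ the amount

$$x_\alpha R^+R^-=x_\alpha\big[1+(R^+-1)+(R^--1)\big]+x_\alpha(R^+-1)(R^--1),\tag{14}$$

where $R^+$ belongs to the gap behind it and $R^-$ to the gap ahead. Leftward hops are similar, with $1/x_\alpha$ in place of $x_\alpha$. The last term of (14) is never positive.

Thus $K\psi/\psi-\omega N$ consists of these nonpositive cross terms, exchange corrections described below, and one term for each gap:

$$W_{\alpha\beta}(r)=(x_\beta+x_\alpha^{-1})(R^+-1)+(x_\alpha+x_\beta^{-1})(R^--1)+\delta_{r1}V_{\alpha\beta}.$$

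Here $V_{13}=q-1$, $V_{31}=q^{-1}-1$ and $V_{11}=V_{33}=-2$. By (10), $W_{13}=W_{31}=0$. With $\xi_r=1/f(r)-1$, a gap between equal triplets gives

$$W(r)=-\omega v^2\xi_r\quad(r\ge2),\qquad W(1)=\omega v\xi_1/u-\omega-2.$$

For $u\ge2$ we have $q\xi_1=(u+1)/(u-1)\le3$ and $\xi_1\le3/5$, so all these terms are negative.

The exchange corrections arise because an exchange also alters the factors of the two adjoining gaps. The exchange $31\to13$ cannot increase them. The exchange $13\to31$ multiplies its contribution $q$ by $1+\xi_r$ if the gap on its left is of type $11$ and length $r$. It acts likewise for a gap of type $33$ on its right.

Since $\xi_r\xi_{r'}\le\xi_1(\xi_r+\xi_{r'})/2$, the excess is covered by charging $q(1+\xi_1/2)\xi_r$ to each such gap. No gap is charged twice. A charged gap also has a blocked hop at one end, whose cross term in (14) equals $-v\xi_r$. It therefore remains to check

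$$q(1+\xi_1/2)\le\omega v^2+v,\qquad q(1+\xi_1/2)\xi_1+v\xi_1/u^2\le\omega+2,$$

for $r\ge2$ and $r=1$ respectively. For $u\ge2$ the first follows from $2u+\frac52\le\frac94\omega+v$. In the second, the left side is at most $4.2$ and the right side at least $4.5$. Hence $K\psi\le\omega N\psi$, which proves (13) for $SU(4)$.

Consider next the $SU(3|1)$ ladder, where $\kappa>0$. We apply (5) after replacing $K(\eta,\eta')$ by $K(\eta,\eta')\chi(\eta')/\chi(\eta)$, with

$$\chi=\prod\big[f(d)/f(L-d)\big]^{1/2}.$$

The product runs over all pairs of a $3$ and a $1$, and $d$ is now the distance from the $3$ rightwards to the $1$. For $Z\ge0$ put

$$\phi(Z)=\frac Z{1+Z},\qquad y(Z)=\frac{1+Z/u^2}{1+Z}=1-\frac vu\,\phi(Z).$$

Then $f(r+1)/f(r)=y(\kappa u^{-2r})$ and $y(Z)y(Z')\le y(Z+Z')$.

The *left field* of a set of triplets at a given rung is $\sum\kappa u^{-2l}$, where $l\in[1,L-1]$ runs over their distances to the left. Right fields are defined in the same way. Let $X$ and $Y$ be the left and right fields that a triplet feels from the other species. Assign to it the positive allowances

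$$A_{\rm right}=\frac\omega2+\frac v2\big[\phi(Y)-\phi(X)\big],\qquad A_{\rm left}=\omega-A_{\rm right}.$$

We choose $s$ so that each bond's contribution to (5) is covered by the allowances directed towards that bond. Their total is $\omega N$.

For a triplet with a singlet on its right, the entry of $S$ is $\cosh(\theta-\delta)$. Here $e^{-2\delta}$ is the product of $y(\kappa u^{-2l})$ over the distances $l$, to the left and to the right, from the bond to the triplets of the other species. Each distance occurs at most once on each side, so $0\le\delta\le\ln f(1)\le\theta$. Also $e^{-2\delta}\le y(X)y(u^2Y)$. With $s=[y(X)/y(u^2Y)]^{1/2}$ we obtain

$$sS\le\frac12\Big[u\,y(X)+\frac1{u\,y(u^2Y)}\Big]=A_{\rm right}.$$

After the hop the fields are $X/u^2$ and $u^2Y$. So $1/s$ is the mirror image of the same choice, and the reverse hop is covered by $A_{\rm left}$.

A bond between equal triplets contributes zero. There remains a bond $\alpha\beta$ between unequal triplets. These two also see each other round the ring. We drop the resulting terms, which are $O(u^{-2L})$ per bond and do not affect (13).

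Omitting these two triplets, let $P,P'$ be the left fields of the species $\beta,\alpha$ at the left rung. Let $Q,Q'$ be the right fields of $\alpha,\beta$ at the right rung. The two allowances, less the diagonal contribution $1$, add up to

$$\omega-1+\frac v2\Big[\phi\Big(\frac{\kappa+P'}{u^2}\Big)+\phi\Big(\frac{\kappa+Q'}{u^2}\Big)-\phi(P)-\phi(Q)\Big].\tag{15}$$

For vanishing fields this equals $C=(q+q^{-1})/2$. Furthermore,

$$\phi\Big(\frac{\kappa+Z}{u^2}\Big)-\phi\Big(\frac\kappa{u^2}\Big)\ge\frac{u^2\,\phi(Z)}{(u^2+\kappa)^2}\ge\frac{\phi(Z)}{uq},$$

the last step being equivalent to $(u-1)^2(2u+1)\ge0$. Put

$$M=\tfrac v2[\phi(P)+\phi(Q)],\qquad M'=\tfrac v2[\phi(P')+\phi(Q')],\qquad m=M+M'.$$

Then (15) is at least $B=C-M+M'/(uq)$. After the exchange it is at least $B'=C-M'+M/(uq)$. Both $P+P'$ and $Q+Q'$ are at most $\kappa/(u^2-1)$, so $m\le(u-1)/(2u)$. In particular $B,B'\ge\frac12$. Expanding the product gives

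$$BB'\ge C^2-m\Big[C\Big(1-\frac1{uq}\Big)+\frac m{uq}\Big].\tag{16}$$

The exchange entry of $S$ is $\cosh(\ln q-\delta)$, where now all other triplets contribute to $\delta$. As before, $0\le\delta\le\ln f(1)\le\ln q$. Moreover

$$e^{2\delta}\ge\big[y(P)y(P')y(Q)y(Q')\big]^{-1}\ge1+2m/u .$$

The square of the entry is therefore at most

$$C^2-\frac m{2u}\Big[\frac{q^2}{1+2m/u}-\frac1{q^2}\Big].\tag{17}$$

Using $1/(1+2m/u)\ge1-2m/u$, we see that (17) does not exceed the right side of (16) provided

$$2m\Big(\frac{q^2}u+\frac1q\Big)\le(u-1)\Big(q+\frac1q\Big).$$

This holds because $2m\le(u-1)/u$ and $q\le u^2$. Hence $s=\sqrt{B/B'}$ makes the exchange cost at most $B$ in one direction and at most $B'$ in the other. This proves (13) for $SU(3|1)$ and completes the proof of (B).

Finally we consider positive temperature, with general $t_1,t_2,t_3$. Let $Z_L$ be the trace of $e^{-\beta(H-E_s)}$ over the subspace in which all $N_\alpha$ are even. There $\tilde K$ is similar to $K$, so $Z_L>0$. Define the pressure $p=\limsup_L L^{-1}\ln Z_L$.

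**(C)** *Fix $\beta>0$, $J$, $t_2$ and $t_1t_3$. Then $p$ is a convex, piecewise linear function of $a=\ln t_1^2$, with integer slopes and infinitely many kinks.*

The mechanism is the winding of world lines, whose role in non-Hermitian chains was pointed out in [9, 11]. Expand the trace over closed paths, all of positive weight. Let $\nu_{\alpha\beta}$ be the net number of exchanges $\alpha\beta\to\beta\alpha$ along a path. The net displacement $\nu_{10}+\nu_{12}+\nu_{13}$ of the $1$'s equals $nL$ for an integer $n$. The weight depends on $a,b,c$ only through

$$\exp\big[anL+b(\nu_{30}+\nu_{32})-(a+c)\nu_{13}\big].$$

Thus $Z_L=\sum_nC_{L,n}e^{anL}$, with $C_{L,n}\ge0$ independent of $a$.

The terms with $|n|>n_0$ sum to at most $e^{-n_0L}[Z_L(a+1)+Z_L(a-1)]$. Since $1\le Z_L\le e^{O(L)}$, locally uniformly in $a$, these terms are negligible for large $n_0$. Hence

$$p(a)=\max_n\,(an+c_n),\qquad c_n=\limsup_L L^{-1}\ln C_{L,n},$$

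and only finitely many $n$ matter on a bounded interval.

Now fix $n\ge1$, let $4$ divide $L$, and start from $1010\cdots10$. Divide $[0,\beta]$ into $2n$ equal intervals, and let every $1$ hop once to the right in each interval. These paths give $c_n\ge n\ln(\beta/2n)-\text{const}>-\infty$. The slope of $p$ is therefore unbounded, which proves (C).

In summary, the three parameters introduced in [3] change the order of the transition as well as its position. The gap of the singlet phase is always the one-triplet gap, but the phase can end before this gap closes. On the plane $t_1t_2=1$ this begins at the tricritical line (9), in the range stated in (B). We have not found the first-order boundary in closed form. Off that plane, and on it for $g<1$ or for $SU(4)$ with $u<2$, we have only bounds on where the order changes.
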